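\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\so}{\mathfrak{so}(3)}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\title{Determination of the velocity of a free emitter from a single frequency shift curve in spaces with affine connections and metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
One observer records the frequency shift $z(\tau)$ of one spectral line of a freely falling emitter in a known analytic space-time. We ask how many of the six components of the emitter's position and velocity this curve determines, without angular measurements and at any distance. For generic torsion and non-metricity, $z$ and its first five derivatives determine all six locally. For emitters on metric geodesics the number is exactly $6-\dim K$, where $K$ is the algebra of Killing fields vanishing on the observer's world line. This formula is proved for every accelerated observer, for every freely falling observer with anisotropic tidal tensor, and for every observer in an Einstein space. An example shows that it can fail in the remaining case.
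\end{abstract}

\section{Introduction}

1. A spectrograph that follows one spectral line records one function of the observer's proper time, the shift parameter $z(\tau)$. Here $1+z$ is the ratio of the emitted to the received frequency. The value of $z$ is usually converted into a radial velocity \cite{LD}, and the tangential velocity is left to astrometry.

2. Manoff \cite{Man} proposed that, in a space with affine connections and metrics, the time derivatives of the shift give both the radial and the tangential relative velocities and accelerations. His relations are second-order expansions in the travel time of the signal, so they concern a nearby emitter. They also use two shift parameters, a longitudinal and a transversal one. Both are defined by the same ratio of frequencies, and a measurement does not separate them. Some further input is unavoidable: for an arbitrarily accelerated emitter, the curve $z(\tau)$ says nothing about its present state beyond the value of $z$ (Section 6). We supply this input by letting the emitter fall freely.

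3. Bol\'os \cite{Bol} defined relative velocities at finite distance and noted that the value of $z$ does not determine them. Korzy\'nski and Kopi\'nski \cite{KK} found exact formulas for $dz/d\tau$ in terms of the motions of emitter and observer, and \cite{HK} develops a cosmography of such drifts. The inverse problem has been solved for circular orbits around a Schwarzschild black hole, with the help of angular data \cite{Mom}.

In Newtonian mechanics, orbit determination from one Doppler curve goes back to Guier and Weiffenbach \cite{GW}. The ambiguities of range-only tracking have been classified for particular motions of the observer \cite{PPJ} and for linearized relative orbits \cite{WBL}. The case of several receivers is treated in \cite{MLC}. We know of no earlier criterion that decides, in a general curved space-time, whether one Doppler curve determines the emitter. The rank test used below is the standard one of observability theory \cite{HKr}. Our contribution is to evaluate it.

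4. Let $(M,g,\nabla)$ be a four-dimensional real-analytic space with a Lorentz metric $g$ and an affine connection $\nabla=\nabla^g+C$, where $\nabla^g$ is the Levi-Civita connection. In the $(\overline L_n,g)$-spaces of \cite{Man}, take for $\nabla$ the connection on vector fields and for $g$ the scalar product of vectors. Signals follow null geodesics of $g$, and clocks show the proper time of $g$. The observer $o(\tau)$ is an analytic timelike curve with unit velocity $u$ and acceleration $a=\nabla^g_uu$. The geometry, the observer's world line and the constant emitted frequency are known.

A \emph{free emitter} follows an auto-parallel of $\nabla$. In its proper time $s$,
\[
\nabla^g_vv=F(v):=-C(v,v)-g(C(v,v),v)\,v .
\]
We have $F=0$ for the Levi-Civita connection and for every metric connection with totally skew torsion.

The \emph{state} of the emitter is a triple $(\tau,\xi,V)$ with $\xi,V\perp u$, $\xi\ne0$ and $|V|<1$. The emission event is $\exp^g_{o(\tau)}(\xi-|\xi|u)$. The emitter's four-velocity, transported along the ray by $\nabla^g$, is proportional to $u+V$. Thus $|\xi|$ is the affine distance and $V$ is the spectroscopic relative velocity of \cite{Bol}. The parts of $V$ along and across $\xi$ are the radial and tangential velocities.

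Let $d+1$ be the maximal rank of the differentials of $\tau,z,z',z'',\dots$ on the space of states. We call $d$ the \emph{Doppler rank}. It counts how many of the six unknowns $(\xi,V)$ the curve $z(\tau)$ determines.

5. We prove two results.

\medskip\noindent\textbf{Theorem 1.} \emph{In every such space $3\le d\le6$. Near a generic state, the numbers $z,z',\dots,z^{(d-1)}$ at a given $\tau$ are independent and determine the curve $z(\tau)$. Suppose that at one event of the observer $a\neq0$, $F(u)\ne-a$, and the function $v\mapsto g(u,F(v))$ is not invariant under the rotations about $a$. Then $d=6$.}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $F=0$, and let $K$ be the algebra of Killing fields, defined near the observer's world line, that vanish on it. Assume one of the following:}
\begin{itemize}
\item[(a)] \emph{$a$ is not identically zero;}
\item[(b)] \emph{$a\equiv0$, and the tidal tensor $E=R(\cdot,u)u$ on $u^\perp$ is not at all times a multiple of the identity;}
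\item[(c)] \emph{$\mathrm{Ric}=\Lambda g$ for a constant $\Lambda$.}
\end{itemize}
\emph{Then $d=6-\dim K$.}

\medskip
When $d=6$, the six numbers $z,\dots,z^{(5)}$ locally determine the position and the full velocity of a generic emitter, at any distance. The relative accelerations then follow from the equation of motion. No five numbers can do this. Under the hypotheses of Theorem 2, the distance, the radial velocity and the tangential speed are locally determined even when $d<6$. The known Killing fields of the standard vacuum space-times give the following values.

\begin{center}
\begin{tabular}{llll}
 & $d=3$ & $d=5$ & $d=6$\\ \hline
Minkowski & inertial observer & rectilinear acceleration & all others\\
Schwarzschild exterior & none & at rest or moving radially & all others\\
Kerr exterior & none & observer on the axis & all others
\end{tabular}
\end{center}

6. Section 2 reduces the problem to a small neighbourhood of the observer. Section 3 computes how the data respond to a change of the metric. Sections 4 and 5 treat accelerated and auto-parallel observers. Section 6 shows that the hypotheses cannot be dropped.

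\subsection{Abbreviations and symbols}

\begin{itemize}
\item $\delta=6-d$ is the number of undetermined parameters.
\item A prime denotes $d/d\tau$, and a dot denotes $X=d/ds$.
\item $(x^0,x)$, with $x\in\mathbb R^3$, are Fermi coordinates of the observer. In them $v=(\kappa,w)$, $\partial$ is the spatial gradient and $\Delta$ is the spatial Laplacian.
\item $Z,Y\in\so$ are infinitesimal rotations of $x$ and $w$. They act on functions as derivations and on tensors by the Lie derivative $\Lie$.
\item \emph{Static} means independent of $x^0$. \emph{Axial} means invariant under the rotations about some axis. \emph{Generic} means outside a closed set of measure zero.
\item $[p]_j$ is the coefficient of $s^j$ in a polynomial $p(s)$.
\end{itemize}

\section{Doppler effect at finite distance and the shift parameter}

\subsection{Derivatives of the shift parameter}

1. The states form a connected analytic manifold of dimension 7. Away from caustics, the map from $(\tau,\xi)$ to the emission event has non-zero Jacobian, and free motion defines a vector field $X$ on the states. Since $1+z=X\tau>0$, the lists $(\tau,z,\dots,z^{(j-1)})$ and $(\tau,X\tau,\dots,X^j\tau)$ determine each other analytically.

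Each $X^j\tau$ is analytic after multiplication by a power of the Jacobian. A minor of their differentials therefore vanishes either identically or only on a null set. So the rank is $d+1$ at generic states at all distances, and it can be computed close to the observer.

2. Take the first $j$ for which adjoining $X^{j+1}\tau$ does not raise the generic rank of $\tau,\dots,X^j\tau$. Near a generic state, $X^{j+1}\tau$ is a function of $\tau,\dots,X^j\tau$. Applying $X$ shows that all higher derivatives are too, so $j=d$. Since $z(\tau)$ is analytic, this proves the second sentence of Theorem 1. Locally, the states with a given curve $z(\tau)$ form a manifold of dimension $\delta$.

3. Let $F=0$. A Killing field vanishing on the world line is a constant rotation in Fermi coordinates. Hence $K\subset\so$, and $\dim K$ is $0$, $1$ or $3$. These rotations act on $(\xi,V)$ and preserve $z(\tau)$, first near the observer and then everywhere by analyticity. Their generic orbits have dimension $\dim K$. Therefore
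\begin{equation}\label{K}
\delta\ge\dim K .
\end{equation}
If equality holds, the states with a given curve are locally the orbits of $K$. All rotation invariants of $(\xi,V)$ are then locally determined.

\subsection{Radar time and radar distance}

1. Fix an instant and call it $\tau=0$. In Fermi coordinates based on a Fermi--Walker frame \cite{PPV}, we have $g=\eta+h$ with
\begin{equation}\label{fermi}
x^jh_{\mu j}=0,\qquad h_{00}=-2a\cdot x+O(|x|^2),\qquad h_{0i},\,h_{ij}=O(|x|^2).
\end{equation}
If $a\equiv0$, then $h_{00}=-E(x,x)+O(|x|^3)$. The quadratic part of $h_{ij}dx^idx^j$ has the form $c(x\times dx,x\times dx)$, with $c$ symmetric.

Let $h_k$ be the part of $h$ that is homogeneous of degree $k$ in $(x^0,x)$. Magnification by $1/\varepsilon$ replaces $g$ by
\[
g_\varepsilon=\eta+\sum_{k\ge1}\varepsilon^kh_k
\]
and $F$ by $\varepsilon F|_{o(0)}+O(\varepsilon^2)$. For $\varepsilon>0$ this is only a change of units.

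2. By the Weierstrass preparation theorem, the world function between a nearby event $p$ and $o(\tau)$ is a non-vanishing factor times $(\tau-t(p))^2-\rho(p)$, with $t$ and $\rho$ analytic. The signal from $p$ arrives at $\tau=t+\sqrt\rho$. So $t$ is the radar time and $\rho$ is the squared radar distance. For $g_\varepsilon$ both are analytic in $\varepsilon$, and at $\varepsilon=0$ they equal $x^0$ and $|x|^2$.

Extend $X$ homogeneously to all future timelike vectors, so that $\mu=g_\varepsilon(v,v)$ is conserved. We call polynomials in $\mu$, $X^jt$ and $X^j\rho$ $(j\ge0)$ \emph{observables}. They are generated by the five functions $I=(t,\dot t,\rho,\dot\rho,\mu)$ and by the functions $X^jS_i$, where
\[
S_1=\ddot t,\qquad S_2=\ddot\rho-2\mu-2\dot t^{\,2}.
\]
Both $S_1$ and $S_2$ vanish identically at $\varepsilon=0$.

3. Fix a point $P=(x^0,x;\kappa,w)$ of the tangent bundle, with $x,w$ linearly independent and $\kappa=(1+|w|^2)^{1/2}$. At $\varepsilon=0$ it lies on a \emph{line}
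\[
x^0=t_1+\kappa s,\qquad x=b+sw,\qquad b\cdot w=0,\quad b,w\neq0 .
\]
Let $W$ be a tangent vector at $P$ that annihilates $\mu$ and all $X^j\tau$. Let $t_W(s)$ and $\rho_W(s)$ be the corresponding variations along the emitter's world line. The variation of $t+\sqrt\rho$ vanishes, so
\[
\rho_W(s)^2=4\rho(s)\,t_W(s)^2 .
\]
The function $|b|^2+|w|^2s^2$ has simple complex zeros. For small $\varepsilon$, therefore, all three functions are holomorphic on a disc that contains a simple zero of $\rho(s)$. The two sides would vanish there to orders of different parity, unless $t_W=\rho_W=0$.

Therefore, for small $\varepsilon>0$, the differentials of $\mu$ and of the $X^j\tau$ have the same common kernel at $P$ as the differentials of the observables. Its dimension is at least $\delta$.

\subsection{Undetected rotations}

1. The differentials of the observables at $P$ form a matrix with eight columns. It is analytic in $\varepsilon$, and its minors of size $9-\delta$ vanish. Over the ring of convergent power series, its kernel is a direct summand of rank at least $\delta$. So the values $W(0)$ of the analytic kernel vectors $W(\varepsilon)$ form a space $\Nn(P)$ of dimension at least $\delta$.

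At $\varepsilon=0$ we have $I=(x^0,\kappa,|x|^2,2x\cdot w,|w|^2-\kappa^2)$. The kernel of $dI$ then consists of the simultaneous rotations of $x$ and $w$. Therefore, at every $P$,
\begin{equation}\label{N}
\Nn(P)\subset\so,\qquad\dim\Nn(P)\ge\delta .
\end{equation}
In particular $d\ge3$.

2. If an observable equals $\varepsilon^jG+O(\varepsilon^{j+1})$, then $ZG=0$ at $P$ for all $Z\in\Nn(P)$. For $F=0$, let $T_j(v)$ and $U_j(v)$ be the $j$-th derivatives at $s=0$ of the unmagnified $t$ and $\rho$ along $\exp_{o(0)}(sv)$. For $j\ge2$,
\[
X^jt=\varepsilon^{j-1}\big(T_j(v)+O(\varepsilon)\big),\qquad
X^j\rho=\varepsilon^{j-2}\big(U_j(v)+O(\varepsilon)\big).
\]
Therefore
\begin{equation}\label{cross}
ZT_j(v)=ZU_j(v)=0\qquad\text{for }Z\in\Nn(P).
\end{equation}

\section{Variation of the metric and the shift parameter}

In this section $F=0$.

\subsection{First-order relations}

1. Let $\gamma$ be a symmetric tensor whose components are homogeneous polynomials of degree $k$. Assume that $x^j\gamma_{\mu j}=0$, $\gamma_{00}=O(|x|)$ and $\gamma_{0i},\gamma_{ij}=O(|x|^2)$. We write $\gamma=(N,A,\Gamma)$ when
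\[
\gamma(v,v)=\kappa^2N+2\kappa A\cdot w+\Gamma(w,w).
\]
Let $D\gamma=(D_1\gamma,D_2\gamma)$ be the first variation of $(S_1,S_2)$ at $\eta$ in the direction $\gamma$.

Put $r=|x|$. The times $t\pm\sqrt\rho$ vary by
\[
\theta_\pm=\pm\tfrac12\int_0^rN\big(x^0\pm(r-y),\,yx/r\big)\,dy .
\]
So $t$ and $\rho$ vary by $t_\gamma=\frac12(\theta_++\theta_-)$ and $\rho_\gamma=r(\theta_+-\theta_-)$. The linearized geodesic equation is
\[
\eta_{\lambda\nu}\ddot x^\nu=-(\gamma_{\lambda\nu}v^\nu)^{\cdot}+\tfrac12\partial_\lambda\gamma(v,v).
\]
We take its time component, and we contract its spatial part with $x$. Using $x^j\gamma_{\mu j}=0$ and $\mu=|w|^2-\kappa^2+\gamma(v,v)$, we obtain
\begin{equation}\label{D}
\begin{aligned}
D_1\gamma&=(\kappa N+A\cdot w)^{\cdot}-\tfrac12\partial_0\gamma(v,v)+\ddot t_\gamma,\\
D_2\gamma&=2\kappa A\cdot w+2\Gamma(w,w)+(x\cdot\partial-2)\gamma(v,v)+\ddot\rho_\gamma-4\kappa\dot t_\gamma .
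\end{aligned}
\end{equation}
On a line we have $A\cdot w=-A\cdot b/s$ and $\Gamma(w,w)=\Gamma(b,b)/s^2$. These have degrees at most $k-1$ and $k-2$ in $s$. Hence $D_1\gamma$ and $D_2\gamma$ have degrees at most $k-1$ and $k$. We put
\[
\Sigma_j\gamma=[D_2\gamma]_j-2\kappa[D_1\gamma]_{j-1}.
\]

2. For static $\gamma$ we have $t_\gamma=0$ and $\rho_\gamma=|x|^2N/(k+1)$, so
\begin{equation}\label{static}
\begin{aligned}
D_1\gamma&=(\kappa N+A\cdot w)^{\cdot},\\
D_2\gamma&=(k-2)\kappa^2N+2(k-1)\kappa A\cdot w+k\,\Gamma(w,w)+\frac{(|x|^2N)^{\cdot\cdot}}{k+1}.
\end{aligned}
\end{equation}
On a line, $N=N(w)s^k+b\cdot\partial N(w)s^{k-1}+\cdots$ and $A\cdot w=-b\cdot A(w)s^{k-1}+\cdots$. With $\kappa^2-|w|^2=1$, this gives
\begin{equation}\label{top}
[D_1\gamma]_{k-1}=k\kappa N(w),\quad
\Sigma_k\gamma=-(k+2)N(w),\quad
\Sigma_{k-1}\gamma=-k\,b\cdot\partial N(w).
\end{equation}

3. Now let $\gamma$ depend on time, and write $N=\sum_j(x^0)^jN_j(x)$. By \eqref{D},
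\begin{equation}\label{topN}
[D_1\gamma]_{k-1}=\sum_j(k-\tfrac j2)\kappa^{j+1}N_j(w)+[\ddot t_\gamma]_{k-1}.
\end{equation}
The contribution of $N_j$ to the last term has degree at least $\deg N_j+2$ in $w$. So the largest $j$ with $N_j\ne0$ leaves an uncancelled term. The expression is homogeneous in $(\kappa,w)$, so it does not vanish on the whole unit hyperboloid.

If $N=0$ and $A=\sum_j(x^0)^jA_j(x)$, then $\deg A_j=k-j\ge2$, and \eqref{D} gives
\[
[D_1\gamma]_{k-2}=-\sum_j(k-j-1)\kappa^j\,b\cdot A_j(w),\qquad
[D_2\gamma]_{k-1}=2\kappa[D_1\gamma]_{k-2}.
\]
Here $A_j(w)\perp w$, and $b\perp w$ is arbitrary. Therefore:
\begin{itemize}
\item[(L1)] If $[D_1\gamma]_{k-1}=0$ on all lines, then $N=0$.
\item[(L2)] If $N=0$, then $\Sigma_{k-1}\gamma=0$. If in addition $[D_1\gamma]_{k-2}=0$ on all lines, then $A=0$.
\item[(L3)] If $\gamma=(0,0,\Gamma)$ is static, then $D\gamma=(0,k\Gamma(w,w))$. Unless $\Gamma=0$, the second entry has degree exactly $k-2$ on generic lines.
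\end{itemize}
For (L3), note that the leading coefficient is $k\Gamma(b,b)$, evaluated at $x=w$.

\subsection{Rotations of the metric}

1. Suppose that $g$ is not invariant under all rotations. Let $\ell$ be the least degree, over all choices of the instant $\tau=0$, in which $h_\ell$ is not invariant. Choose such an instant. Let $h^\circ=(N^\circ,A^\circ,\Gamma^\circ)$ be $h_\ell$ minus its average over $SO(3)$. It is static, because a factor $x^0$ would produce a non-invariant term of lower degree at neighbouring instants.

Split a kernel vector as $W(\varepsilon)=Z(\varepsilon)+W^\perp(\varepsilon)$, with $Z(\varepsilon)\in\so$ and $W^\perp$ in a fixed complement. Rotations fix the observer. So, for every observable $G$, the derivative $ZG$ is the variation of $G$ in the direction $\Lie_Zg_\varepsilon$.

Suppose that $\Lie_{Z(\varepsilon)}g_\varepsilon=\varepsilon^q\gamma_*+O(\varepsilon^{q+1})$. Since $dI$ is invertible on the complement, $dI(W)=0$ gives $W^\perp=O(\varepsilon^q)$. The differentials of the $X^jS_i$ are $O(\varepsilon)$. The order $\varepsilon^q$ of $d(X^jS_i)(W)=0$ therefore gives
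\begin{equation}\label{low}
D\gamma_*=0\quad\text{on the line through }P .
\end{equation}
With $q=\ell$ we obtain
\begin{equation}\label{first}
D(\Lie_Zh^\circ)=0\quad\text{on the line through $P$, for }Z\in\Nn(P).
\end{equation}

2. We next use the following hypothesis.
\begin{itemize}
\item[(H)] $\delta\ge1$, there is $Y\neq0$ with $\Lie_Yh^\circ=0$, and on generic lines the kernel of $Z\mapsto D(\Lie_Zh^\circ)$ is $\mathbb RY$.
\end{itemize}
By \eqref{N} and \eqref{first}, (H) implies $\delta=1$.

Hypothesis (H) holds whenever $\delta\ge1$ and $N^\circ$ is non-zero and axial. To see this, let $Y$ be the rotation about the axis $n$, and write $N^\circ=f(n\cdot x,|x|^2)$. Then $ZN^\circ=f_1\,m\cdot x$. Here $f_1\not\equiv0$ is the derivative in the first argument, and $m\perp n$ vanishes only for $Z\in\mathbb RY$.

By \eqref{top}, $D(\Lie_Zh^\circ)=0$ on a generic line forces $m\cdot w=m\cdot b=0$, and so $m=0$. The kernel is non-zero by \eqref{N} and \eqref{first}, so it equals $\mathbb RY$. Finally, (L1)--(L3) give $\Lie_Yh^\circ=0$.

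3. Assume (H) and $\Lie_Yg\not\equiv0$. Let $\gamma$ be the lowest Taylor term of $\Lie_Yg$, of degree $k>\ell$. At a generic $P$, normalize a kernel vector so that $Z(\varepsilon)-Y$ lies in a fixed complement of $Y$. This difference vanishes at $\varepsilon=0$. If its first term were $\varepsilon^pZ_p$ with $\ell+p<k$, then \eqref{low} would give $D(\Lie_{Z_p}h^\circ)=0$, contrary to (H). Hence there is $Z_*\in\so$, depending on $P$, with
\begin{equation}\label{second}
W=Y+\varepsilon^{k-\ell}Z_*+O(\varepsilon^{k-\ell+1}),\qquad
D\gamma=-D(\Lie_{Z_*}h^\circ).
\end{equation}

The first entry on the right has degree at most $\ell-1\le k-2$. So $\gamma_{00}=0$ by (L1). If $k>\ell+1$, we also get $[D_1\gamma]_{k-2}=0$ by degree. If $k=\ell+1$, then (L2) gives $\Sigma_\ell(\Lie_{Z_*}h^\circ)=0$. By \eqref{top} we have $Z_*N^\circ(w)=0$, and again $[D_1\gamma]_{k-2}=0$. In both cases (L2) yields $\gamma_{0i}=0$. Therefore
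\begin{equation}\label{spatial}
\gamma=\sum_{j\le J}(x^0)^j\,(0,0,\Gamma_j),\qquad \Gamma_j\text{ static},\quad\Gamma_J\ne0 .
\end{equation}
The space of all $D(\Lie_Zh^\circ)$ on a line does not depend on the parameter $t_1$. Differentiate $D\gamma$ $J$ times with respect to $t_1$ and use (L3). On each generic line this gives
\begin{equation}\label{third}
(0,\Gamma_J(w,w))=D(\Lie_Zh^\circ)\quad\text{for some }Z .
\end{equation}

4. If $K=\so$, then \eqref{K} and \eqref{N} give $\delta=3$, and Theorem 2 holds. In all other cases, by \eqref{K}, it suffices to prove that
\begin{equation}\label{goal}
\delta\ge1\quad\text{implies (H) and }\Lie_Yg=0 .
\end{equation}

\section{Accelerated observer}

\subsection{Torsion and non-metricity}

1. Let $F=(F^0,\vec F)$ be arbitrary. At $o(0)$ we regard it as a function of $w$. The tensor $h_1$ has only the component $N=-2a\cdot x$, and \eqref{static} gives
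\begin{equation}\label{h1}
Dh_1=\big(-2\kappa\,a\cdot w,\;\;2a\cdot x-4(x\cdot w)(a\cdot w)\big).
\end{equation}
The force adds $(F^0,\,2x\cdot\vec F)$. So the coefficients of $\varepsilon$ in $S_1$ and $\frac12S_2$ are
\[
\sigma_1=F^0-2\kappa\,a\cdot w,\qquad
\sigma_2=x\cdot\big(\vec F+a-2(a\cdot w)w\big).
\]
Since $w\cdot\vec F=\kappa F^0$, we have $\dot\sigma_2-\kappa\sigma_1=3\,a\cdot w$. Take $P$ with $x=b$. By Section 2.3, every $Z\in\Nn(P)$ annihilates the three functions
\[
a\cdot w,\qquad F^0(w),\qquad b\cdot(\vec F(w)+a).
\]

2. Assume the hypotheses of Theorem 1. Since $F^0=-g(u,F)$ is not invariant under the rotations about $a$, the vectors $w$, $a$ and $\partial F^0/\partial w$ are linearly independent for generic $w$. The vector $Zw$ is orthogonal to all three, so $Z$ is a multiple of the rotation about $w$. If $Z\ne0$, the third function gives $(w\times b)\cdot(\vec F(w)+a)=0$. This fails for generic $b$ and $w$, because $\vec F(0)+a\neq0$. Therefore $\Nn(P)=0$ and $d=6$, which completes the proof of Theorem 1.

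3. The hypotheses hold for all values of $(a,C)$ at one event outside a proper algebraic set. This remains true among the auto-parallel observers of $\nabla$, for which $a=F(u)$. To see that the exceptional set is proper, take $a\neq0$ and
\[
F=\big(\kappa\,a\cdot w+B(w,w),\;\kappa^2a+\kappa Bw\big),
\]
with $B$ a symmetric matrix that has three distinct eigenvalues. This $F$ is quadratic in $v$ and orthogonal to $v$, so it arises from $C(v,v)=-F(v)$.

\subsection{Emitters on metric geodesics}

1. Let $F=0$, $a(0)\ne0$ and $\delta\ge1$. Then $\ell=1$ and $N^\circ=-2a\cdot x$, so (H) holds with $Y$ the rotation about $a(0)$. By \eqref{spatial}, the term of degree 2 in $\Lie_Yg$ has no $00$-component. That component contains $-2x^0\,Y(a'\cdot x)$, so $a'$ is parallel to $a$. This holds at every instant with $a\neq0$. Hence one rotation $Y$ serves on a whole interval.

2. Suppose that $\Lie_Yg\not\equiv0$. Choose the instant in this interval at which its order $k$ is least. Then $\gamma=(0,0,\Gamma)$ is static.

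By \eqref{second} and \eqref{h1}, the equation $D_1\gamma=0$ says that $Z_*(a\cdot w)=0$. The second entry of $D(\Lie_{Z_*}h^\circ)$ is then constant on the line. By (L3), $k=2$. Thus
\[
\Gamma(w,w)=c(L,L),\qquad L=x\times w,\qquad W=Y+\varepsilon Z_*+O(\varepsilon^2),
\]
with $c\ne0$ symmetric. By \eqref{spatial}, the quadratic part of $\Lie_Yg$ is purely spatial at all nearby instants. So the term of degree 3 is $x^0(0,0,\Gamma')+(N_3,A_3,\Gamma_3)$, where $\Gamma'$ and the last tensor are static.

3. Apply $W$ to $X^3t=\varepsilon^2T_3(v)+\varepsilon^3G_3+\cdots$. The order $\varepsilon^2$ shows that $T_3$ is a polynomial in $\kappa$, $|w|^2$ and $a\cdot w$. Hence $Z_*T_3=0$, and the order $\varepsilon^3$ gives $YG_3=0$. This holds at generic $P$, and so identically.

The function $YG_3$ is the sum of two parts. The first is linear in the term of degree 3 of $\Lie_Yg$. By \eqref{D} it equals $(\kappa N_3+A_3\cdot w)^{\cdot\cdot}$, since $\Gamma'(w,w)$ is constant on lines.

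The second part is bilinear in $h_1$ and $\Gamma$. It can be computed in the static metric $\eta+\varepsilon h_1+\varepsilon^2\gamma$. There $t=x^0$ by time reversal, and $(1+2\varepsilon\,a\cdot x)\dot t$ is conserved. The Lagrangian term $\frac12\varepsilon^2c(L,L)$ contributes $2\varepsilon^2\,w\times cL$ to $\ddot x$. So the second part is $-4\kappa\,a\cdot(w\times cL)$.

The terms of $YG_3=0$ that are linear in $\kappa$ now give, for all $x$ and $w$,
\[
(w\cdot\partial)^2N_3(x)=4\,(a\times w)\cdot c(x\times w).
\]
Putting $x=w$ shows that $N_3=0$. Hence $c(a\times w)$ is parallel to $w$ for every $w\neq0$.

For $0\neq e\perp a$, take $w=e\times a+\lambda a$. Then $a\times w=|a|^2e$, so $ce$ is parallel to $w$ for every $\lambda$, and $ce=0$. Thus $c$ is a multiple of $a\otimes a$, and $\gamma$ is invariant under $Y$. But $\gamma=\Lie_Yh_2$ has zero average over the rotations about $a$, so $\gamma=0$. This contradiction proves \eqref{goal} in case (a).

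\section{Auto-parallel observer}

In this section $F=0$, $a\equiv0$ and $\delta\ge1$.

\subsection{Anisotropic tidal tensor}

In case (b) we have $\ell=2$, and $-N^\circ$ is the quadratic form of the trace-free part of $E$.

1. Suppose first that $E$ has three distinct eigenvalues on an interval. By \eqref{first} and \eqref{top}, every $Z\in\Nn(P)$ annihilates $E(w,w)$ and $E(b,w)$. By \eqref{cross} it also annihilates $U_5$ and $U_6$.

For small $w$, the leading parts of $U_5$ and $U_6$ are derivatives of $|\chi(s)|^2$. Here $\chi$ is the Jacobi field with $\ddot\chi=-E\chi$, $\chi(0)=0$ and $\dot\chi(0)=w$. Its expansion is
\[
|\chi|^2=w\cdot\Big(s^2-\tfrac13s^4E-\tfrac16s^5E'+s^6\big(\tfrac2{45}E^2-\tfrac1{20}E''\big)+\cdots\Big)w .
\]
Let $H$ be either $E'$ or $\frac2{45}E^2-\frac1{20}E''$. Put $w=\lambda e$, normalize $|Z|=1$ and let $\lambda\to0$. For each pair of non-zero vectors $b\perp e$, we obtain $Z\ne0$ that annihilates $E(e,e)$, $H(e,e)$ and $E(b,e)$.

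Suppose that $e$, $Ee$ and $He$ were linearly independent. Then $Z$ would be a rotation about $e$, and $E(e\times b,e)$ would vanish for all $b$. This is impossible, since $Ee$ is not parallel to $e$. So $\det(e,Ee,He)=0$ for all $e$.

Work in an eigenbasis of $E$. The coefficients of $e_i^2e_j$ in this determinant show that $H$ is diagonal. The coefficient of $e_1e_2e_3$ then shows that $H\in\operatorname{span}\{1,E\}$. This holds at every instant of the interval.

Differentiating $E'\in\operatorname{span}\{1,E\}$ gives $E''\in\operatorname{span}\{1,E\}$. Hence $E^2\in\operatorname{span}\{1,E\}$, which contradicts the distinctness of the eigenvalues. Therefore this case does not occur when $\delta\ge1$.

2. Otherwise, choose an instant at which $E$ has exactly two distinct eigenvalues. Then $N^\circ$ is axial and (H) holds. By \eqref{static}, the two coefficients of $D_1(\Lie_Zh^\circ)$ are
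\[
2\kappa\,ZN^\circ(w),\qquad \kappa\,b\cdot\partial(ZN^\circ)(w)-b\cdot(\Lie_ZA^\circ)(w).
\]
The last term has higher degree in $w$. By Section 3.2, paragraph 2, these two forms on $\so/\mathbb RY$ are independent for small $w$ in general position, and hence on generic lines.

If $\Lie_Yg\not\equiv0$, the first entry of \eqref{third} therefore forces $Z\in\mathbb RY$. The second entry then gives $\Gamma_J=0$, a contradiction. This proves \eqref{goal} in case (b).

\subsection{Einstein spaces}

It remains to treat $\mathrm{Ric}=\Lambda g$ when $E$ is a multiple of the identity at all times and $K\neq\so$.

1. The lowest Taylor term of the difference between $g$ and a rotated copy of $g$ solves the linearized vacuum equations of flat space. Hence $h^\circ$ solves them, and so does the lowest term of $\Lie_Yg$. For a static tensor $(N,A,\Gamma)$, homogeneous of degree $k$, these equations are
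\[
\Delta N=0,\qquad\curl\curl A=0,\qquad 2\,\mathrm{Ric}^{(1)}_{ij}(\Gamma)=-\partial_i\partial_jN ,
\]
where $\mathrm{Ric}^{(1)}$ is the linearized Ricci tensor of $\mathbb R^3$.

The second equation gives $\curl A=-(k+1)\partial\Psi$, with $\Psi$ harmonic and homogeneous of degree $k$. The field $A-x\times\partial\Psi$ is curl-free and orthogonal to $x$, so
\begin{equation}\label{A}
A=x\times\partial\Psi,\qquad A\cdot w=-(x\times w)\cdot\partial\Psi .
\end{equation}
If $N=0$, the third equation says that $\Gamma$ has no linearized curvature, since the dimension is three. In normal coordinates this means $\Gamma=0$.

Now $\partial_0^J\gamma$ in \eqref{spatial} is a static solution with $N=A=0$, so $\Gamma_J=0$. Therefore, in an Einstein space, (H) already implies $\Lie_Yg=0$. Only (H) remains to be proved.

2. We need a fact about harmonic polynomials. It rests on their classical identification with binary forms (see \cite{Olv} for the latter). Let $\Phi\ne0$ be real, harmonic and homogeneous of degree $\ell\ge2$. For a complex null vector $e\neq0$, put
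\[
\mathcal Z(e)=\{Z\in\so\otimes\mathbb C:\ e\cdot\partial(Z\Phi)=0\text{ on the plane }e^\perp\}.
\]
Parametrize the null directions by $e(\zeta)=(1-\zeta^2,\,i(1+\zeta^2),\,2\zeta)$. The map $\Phi\mapsto f(\zeta)=\Phi(e(\zeta))$ is injective on harmonic polynomials of degree $\ell$. Under it, $Z$ acts as $f\mapsto qf_\zeta-\ell q_\zeta f$, where $Z\mapsto q$ is a linear bijection onto the polynomials of degree at most 2.

Let $Z\in\mathcal Z(e(\zeta_0))$. After a complex rotation, $\zeta_0=0$. Put $p=x_1+ix_2$, $\bar p=x_1-ix_2$ and $Z\Phi=\sum_jp^j\Theta_j(\bar p,x_3)$. The hypothesis says that $\Theta_0$ does not depend on $\bar p$. Harmonicity says that $4(j+1)\partial_{\bar p}\Theta_{j+1}=-\partial_3^2\Theta_j$. So $\Theta_j$ has degree at most $j$ in $\bar p$.

On the curve $e(\zeta)$ we have $p=-2\zeta^2$, $\bar p=2$ and $x_3=2\zeta$. Hence $Z\Phi$ vanishes on it to order at least $\ell$ at $\zeta_0$. Where $f(\zeta_0)\ne0$, put $\phi=f^{1/\ell}$. Since $qf_\zeta-\ell q_\zeta f=-\ell\phi^{\ell+1}(q/\phi)_\zeta$, we obtain
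\[
q=\lambda\phi+O\big((\zeta-\zeta_0)^{\ell+1}\big)
\]
for a constant $\lambda$, and this constant determines $q$.

If $\ell\ge3$ and $q\neq0$, the third derivative of $\phi$ vanishes at $\zeta_0$. If this happens for all such $\zeta_0$, then $\phi$ is a polynomial of degree at most 2, and $q=\phi$ annihilates $f$. The real and imaginary parts of the corresponding $Z$ then annihilate $\Phi$. Therefore:
\begin{itemize}
\item[(Z1)] $\dim\mathcal Z(e)\le1$ whenever $\Phi(e)\ne0$.
\item[(Z2)] If $\ell\ge3$ and $\mathcal Z(e)\neq0$ for all null $e$, then $\Phi$ is axial.
\end{itemize}

3. Suppose that $N^\circ\ne0$. Then $\ell\ge3$, because $E$ is isotropic. By \eqref{first} and \eqref{static}, on each line there is $Z\ne0$ for which $\kappa ZN^\circ+\Lie_ZA^\circ\cdot w$ is constant. Let the speed tend to zero along a fixed spatial line, with $|Z|=1$. In the limit, $ZN^\circ$ is constant on that line.

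Thus the linear map $Z\mapsto w\cdot\partial(ZN^\circ)(b+sw)$ has rank at most 2 for all real $b,w$. Its minors are polynomials, so the same holds for complex $b,w$. Take $w=e$ null, and take $b\in e^\perp$ independent of $e$. By homogeneity the kernel is $\mathcal Z(e)$ for $\Phi=N^\circ$. So $N^\circ$ is axial by (Z2), and (H) holds by Section 3.2.

4. Suppose that $N^\circ=0$. Then $h^\circ=(0,x\times\partial\Psi,0)$ with $\Psi\ne0$. By \eqref{static} and \eqref{A}, the equation $D(\Lie_Zh^\circ)=0$ is equivalent to
\begin{equation}\label{mag}
(b\times w)\cdot\partial(Z\Psi)(b+sw)=0\quad\text{for all }s .
\end{equation}
For $w=e$ and $b$ as in paragraph 3, the vector $b\times e$ is a non-zero multiple of $e$. The solutions then form $\mathcal Z(e)$ for $\Phi=\Psi$.

By (Z1), the solution space of \eqref{mag} has dimension at most 1 on generic real lines. So (H) holds if $\Psi$ is axial. By (Z2), $\Psi$ is axial if $\ell\ge3$.

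5. One case is left: $\ell=2$ and $\Psi=B(x,x)$, with $B$ trace-free and having three distinct eigenvalues. We show that it does not occur.

Let $\nu$ be an eigenvector of $B$, with eigenvalue $\beta$. For a line in the plane $\nu^\perp$, equation \eqref{mag} reads $(B-\beta)Z\nu=0$. So $\Nn(P)$ is spanned by the rotation about $\nu$. Let $24\,Q(w)$ be the coefficient of $\kappa$ in the quintic $T_5(\kappa,w)$. By \eqref{cross}, the quartic $Q$ is constant on each of the three principal great circles of $B$. These circles intersect, so in an eigenbasis
\[
Q=\text{const}\cdot|w|^4+w_1w_2w_3\cdot(\text{a linear form}).
\]
Consequently,
\begin{equation}\label{diag}
\text{the quadratic form $\Delta Q$ has equal diagonal entries.}
\end{equation}

We now compute $\Delta Q$ from the field equations. The sign $\simeq$ denotes equality up to a rotation-invariant term. The electric part of the Weyl tensor vanishes at all times. So the quadratic parts of $h_{00}$ and $h_{ij}$ are rotation invariant and constant in time. At $\tau=0$, the quadratic part of $h_{0i}$ is $A=x\times\partial\Psi$, with $\curl A=-6Bx$.

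The terms linear in $x$ of the equation $R_{0i}=\Lambda g_{0i}$ give $\curl\curl A_3=0$ at all times, where $A_3$ is the cubic part of $h_{0i}$. By \eqref{A}, $A_3$ is divergence-free.

Let $N_4$ be the quartic part of $h_{00}$ at $\tau=0$. The linear part of $R_{00}$ is
\[
-\tfrac12\Delta h_{00}+\partial_0\partial_ih_{0i}-\tfrac12\partial_0^2h_{ii},
\]
and its term quadratic in $x$ reduces to $-\frac12\Delta N_4$. The part of $R_{00}$ quadratic in $A$ is $\frac12|\curl A|^2$. Terms mixing $A$ with the invariant part of $h_2$ are absent by time reversal. Hence
\[
\Delta N_4\simeq|\curl A|^2=36\,|Bx|^2 .
\]

Since $h_1=0$, the polynomial $T_5$ is the sum of a part linear in $h_4$ and a part quadratic in $h_2$. The first part is $6[D_1h_4]_3$. By \eqref{topN} it contributes $N_4(w)$ to $Q$. The time-dependent term of $(h_4)_{00}$ is $x^0$ times a cubic, and it contributes only even powers of $\kappa$.

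In the second part, time reversal again removes the mixed terms from $Q$. Up to invariant terms, we may therefore use the stationary metric $-(dx^0)^2+2A\cdot dx\,dx^0+dx^2$. In it, $t-x^0$ is odd in $A$ and has no linear term, so $t=x^0$ to second order. The geodesic from the origin satisfies
\[
\dot t=\kappa+A\cdot\dot x=\kappa-(x\times\dot x)\cdot\partial\Psi .
\]
To first order in $B$ we have $\ddot x=\kappa\,w\times\curl A$, and so
\[
x=sw-\kappa s^3\,w\times Bw,\qquad
x\times\dot x=2\kappa s^3\big(|w|^2Bw-B(w,w)\,w\big).
\]
Thus $\dot t=\kappa-4\kappa s^4\big(|w|^2|Bw|^2-B(w,w)^2\big)$ to second order. Adding the two parts gives
\[
Q\simeq N_4(w)-4|w|^2|Bw|^2+4B(w,w)^2,
\]
\[
\Delta Q\simeq(36-56+32)\,|Bw|^2=12\,|Bw|^2 .
\]
By \eqref{diag}, the three eigenvalues of $B$ have the same square. This is impossible for distinct numbers. Therefore \eqref{goal} holds in case (c), and Theorem 2 is proved.

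\section{Cases in which the determination fails}

1. A law of motion for the emitter is necessary. Let a given emitter have arrival times $\tau=f(s)$, and take any other state with the same $\tau$ and $z$. The covector $d\tau$ is null, so $v\mapsto d\tau(v)$ has no critical points on the unit hyperboloid. Near the second state, we can therefore choose an $s$-dependent unit vector field $v$ with $d\tau(v)=\dot f(s)$ and with the prescribed initial value. Its integral curve is an accelerated emitter with the same curve $z(\tau)$.

2. Theorem 2 fails if none of (a)--(c) is assumed. Let $c$ be positive definite with three distinct eigenvalues. Add the Hamiltonian of the Euler top to that of flat space:
\[
g^{-1}(p,p)=-p_0^2+|p|^2+c(x\times p,x\times p).
\]
The observer at $x=0$ is geodesic and has $E=0$. Spatial rays from the origin are geodesics with arc length $|x|$. So these are Fermi coordinates, $t=x^0$ and $\rho=|x|^2$. No infinitesimal rotation preserves $c$, so $K=0$.

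The components of $x\times p$ Poisson commute with $|x|^2$, $x\cdot p$ and $|p|^2$. Hence $\dot\rho=2x\cdot p$ and $\ddot\rho=2|p|^2$, and both $|p|^2$ and $\dot t$ are conserved. On unit vectors, all observables are functions of $t,\dot t,\rho,\dot\rho,\ddot\rho$. These five are independent, because
\[
\dot t^{\,2}-1-|p|^2=c(x\times p,x\times p)
\]
is not rotation invariant. By Section 2.2, $d=4$, although $6-\dim K=6$.

3. For $F\neq0$, absence of symmetry alone does not give $d=6$. On Minkowski space, take any analytic one-form $\alpha$ and put
\[
C\big(v,(\tilde\kappa,\tilde w)\big)=-\alpha(v)\,(0,\;x\times\tilde w).
\]
This defines a metric connection with torsion. Its auto-parallels obey $\ddot x^0=0$ and $\ddot x=\alpha(v)\,x\times\dot x$. For the observer at $x=0$ we get $S_1=S_2=0$. Therefore $d=3$, even when $\alpha$ has no rotational symmetry.

\section{Conclusion}

One frequency shift curve, followed through its fifth derivative, locally determines the distance, the direction and the radial and tangential velocities of a generic free emitter. This holds at any distance for generic torsion and non-metricity. For emitters on metric geodesics, it holds for every accelerated observer, for every freely falling observer with anisotropic tidal tensor, and for every observer in an Einstein space, unless a Killing field vanishes on the observer's world line. In that event exactly the corresponding rotation angles are lost.

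The results assume a known analytic geometry and a known emitted frequency. They are local in the space of states, so isolated alternatives such as mirror images are not excluded. They give no estimate of the sensitivity to measurement errors. For $F\ne0$ we have obtained a sufficient condition only, and a full classification remains open.

\begin{thebibliography}{99}
\bibitem{Man} S. Manoff, Determination of the velocity of an emitter in spaces with affine connections and metrics, arXiv preprint (March 2004).
\bibitem{LD} L. Lindegren and D. Dravins, The fundamental definition of ``radial velocity'', Astron. Astrophys. 401 (2003) 1185.
\bibitem{Bol} V. J. Bol\'os, Intrinsic definitions of ``relative velocity'' in general relativity, arXiv:gr-qc/0506032.
\bibitem{KK} M. Korzy\'nski and J. Kopi\'nski, Optical drift effects in general relativity, arXiv:1711.00584.
\bibitem{HK} A. Heinesen and M. Korzy\'nski, Exploring the rich geometrical information in cosmic drift signals with covariant cosmography, arXiv:2406.06167.
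\bibitem{Mom} M. Momennia et al., Schwarzschild black hole and redshift rapidity: a new approach towards measuring cosmic distances, arXiv:2312.07426; J. R. Fern\'andez-Moreno, A. Gonz\'alez-Ju\'arez and A. Herrera-Aguilar, Black hole mass and distance from accretion disk astrophysical observables, arXiv:2605.08582.
\bibitem{GW} W. H. Guier and G. C. Weiffenbach, Theoretical analysis of Doppler radio signals from Earth satellites, Nature 181 (1958) 1525.
\bibitem{PPJ} D. Pillon, A.-C. Perez-Pignol and C. Jauffret, Observability: range-only vs.\ bearings-only target motion analysis for a leg-by-leg observer's trajectory, IEEE Trans. Aerosp. Electron. Syst. 52 (2016) 1667.
\bibitem{WBL} J. Wang, E. A. Butcher and T. A. Lovell, Analysis of ambiguous orbits in sequential relative orbit estimation with range-only measurements, in Spaceflight Mechanics 2016, Univelt, p. 3363.
\bibitem{MLC} M. Mancini, A. Leykin and J. A. Christian, State estimation of a moving frequency source from observations at multiple receivers, arXiv:2308.05223.
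\bibitem{HKr} R. Hermann and A. J. Krener, Nonlinear controllability and observability, IEEE Trans. Automat. Control 22 (1977) 728.
\bibitem{PPV} E. Poisson, A. Pound and I. Vega, The motion of point particles in curved spacetime, Living Rev. Relativity 14 (2011) 7.
\bibitem{Olv} P. J. Olver, Classical Invariant Theory, Cambridge University Press, 1999.
\end{thebibliography}

\end{document}
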